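\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Strategy-Proof Improvements on Lotteries in School Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

When the priority orders of a school conflict or leave ties, the deferred
acceptance algorithm is run with a lottery. This study asks whether the
resulting mechanism can be improved without losing strategy-proofness. The
basic case has $n$ students, $n$ single-seat schools and no effective
priorities, so that the mechanism is the random serial dictatorship (RSD). It
is the last open case of the dominance question for RSD, and the known results
for it are all impossibilities. We show that improvement becomes possible once
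an exponentially small error is allowed. For all large $n$, a strategy-proof
mechanism gives every student a gain bounded away from zero at some profile and
never costs any student more than $e^{-\gamma n}$. A second, ex post efficient
mechanism dominates RSD exactly, with a gain of the same order, and no
misreport yields more than $e^{-\gamma n}$. Whether the error can be zero
remains open. For a wide class of markets with multi-seat schools, including
markets with many spare seats, we obtain an improvement with no error that
preserves M-stability and the expected enrollment of every school.

\newpage

\section{Introduction}

This study concerns school choice problems in which the priorities do not rank
all students. Two students may be tied. Alternatively, one may have a sibling
at a school while the other lives in its walk zone, so that two priority orders
disagree. Kitahara and Okumura (2023) formalize the latter situation through
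M-stability, and they obtain student optimal M-stable matchings with the
efficiency adjusted deferred acceptance algorithm of Kesten (2010). That
algorithm is manipulable. A district that insists on strategy-proofness
typically settles the undecided comparisons by a lottery and runs the deferred
acceptance (hereafter DA) algorithm, which can be inefficient. We ask whether
this inefficiency is the price of strategy-proofness.

For a fixed draw of the lottery, the answer is yes (Abdulkadiro\u{g}lu et al.
(2009)). Before the draw, however, students hold lotteries over schools, and
these might be improved in the sense of stochastic dominance. The question is
hard even when no comparison is decided, in which case DA with a lottery is the
random serial dictatorship (hereafter RSD). Suppose that every school is
acceptable and has one seat. Ben Zaquen and Holzman (2026) and Cs\'{a}ji and
Pej\'{o} (2026) show that, apart from very small markets, RSD can be improved
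whenever the numbers of students and schools differ. The balanced market, with
$n$ students and $n$ schools, is the remaining case. There, no improvement
exists for $n\leq 5$, and none exists for any $n$ under an auxiliary axiom
called bounded invariance (Basteck and Ehlers (2025)).

Our main result is that, in large balanced markets, RSD can be improved up to
an exponentially small error. There is a constant $\gamma >0$ for which the
following two mechanisms exist. The first is ex post efficient and dominates
RSD, and no student can gain more than $e^{-\gamma n}$ by misreporting. The
second is exactly strategy-proof, and no student ever loses more than
$e^{-\gamma n}$ relative to RSD. Both are anonymous and neutral. Under both,
there is a profile at which \textit{every} student gains at least $\gamma$. The
point is the gap between these magnitudes. Mixing RSD with an arbitrary
improvement makes manipulation small, but it shrinks the gain in the same
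proportion. Here, the gain stays bounded away from zero.

We do not settle the exact question, and we explain in Section 7 where our
construction fails to be exact. What we show is that, if RSD is undominated in
balanced markets, then this is a knife-edge property: it is lost when a
violation of size $e^{-\gamma n}$ is tolerated. Our constant $\gamma$ is very
small and the gains occur at special profiles, so the result concerns the
efficient frontier and is not a proposal for practice.

Moreover, the error is unnecessary in a wide class of school choice problems.
We give a counting condition under which DA with a lottery is dominated by a
strategy-proof mechanism that always selects an M-stable matching and leaves
the expected enrollment of every school unchanged. For example, with $m$
schools of $q$ seats each and no effective priorities, $(m+2)(q+1)/2$ students
suffice. Thus, for large $m$ and $q$, nearly half of the seats may be spare.

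Both results rest on a construction that we call a tree trade. We fix a set $T$
of schools, and each trader gives up some probability of her second choice in
$T$ for her first choice in $T$. The amount is determined by the reports of the
\textit{other} traders, and the market clears by the identity behind the Markov
chain tree theorem. In a balanced market, a trader may have nothing to give up,
but this requires many other traders to report unusual rankings at the same
time. By averaging over the choice of traders, we make the amount traded at
those profiles exponentially small.

\section{Related literature}

First, many studies consider the cost of breaking ties. Erdil and Ergin (2008)
and Kesten (2010) show how to recover the loss at the expense of
strategy-proofness, and Kitahara and Okumura (2023) extend this approach to
multiple priority orders. Abdulkadiro\u{g}lu et al. (2009), Alva and Manjunath
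(2019) and Kesten and Kurino (2019) study when a deterministic DA mechanism can
be improved in a strategy-proof way. Aziz et al. (2026) improve the lottery ex
ante while preserving stability ex post, without requiring strategy-proofness.

Second, the question of whether RSD is the best strategy-proof mechanism goes
back to Zhou (1990). Bogomolnaia and Moulin (2001) show that RSD is ordinally
inefficient. Erdil (2014) shows that RSD and DA with a lottery are dominated by
strategy-proof mechanisms when students may find schools unacceptable. He also
shows that, on that domain, an improvement must assign more seats and cannot
merely reshuffle them. In this study, every school is acceptable and our
improvements only reshuffle seats.

The closest studies are the following three, all with unit capacities. Basteck
and Ehlers (2025) show that no strategy-proof and boundedly invariant mechanism
dominates RSD when every student receives a school. With $n$ students and $m$
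schools, Ben Zaquen and Holzman (2026) construct strategy-proof, ex post
efficient and symmetric improvements for $n\geq m+2\geq 4$ and for
$4\leq n\leq m-1$. Cs\'{a}ji and Pej\'{o} (2026) do so for all $n>m\geq 3$.
They also prove by computer that RSD is undominated for $n=m=5$, prove that no
improvement in a balanced market can be confined to a fixed pair of students,
and list $n=m\geq 6$ as open. A tree trade with two traders is an exchange of
the kind that they use, and we follow them in implementing trades by
correlating the order of the students with their reports. The new elements here
are trades among many students and the averaging that makes the error
exponentially small.

Finally, we use two classical tools. One is the description of the marginal
vectors of a submodular function (Shapley (1971)). The other is the Markov
chain tree theorem; see Anantharam and Tsoucas (1989). Dubey et al. (2018) use
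the same spanning tree formula to obtain market clearing prices in exchange
mechanisms.

\section{Model}

Let $I$ be a set of students and $S$ a set of schools, where school $s$ has
$q_{s}$ seats. Each student $i$ reports a \textbf{ranking} $P_{i}$, which is a
linear order on $S$. Every school is preferred to being unassigned. A
\textbf{profile} is $P=(P_{i})_{i\in I}$. An \textbf{upper set} of $P_{i}$
consists of the $k$ best schools for some $k\geq 1$.

Following Kitahara and Okumura (2023), each school $s$ has a set
$\vartriangleright _{s}$ of weak priority orders. Student $i$ \textbf{has
priority over} $j$ at $s$ if some order in $\vartriangleright _{s}$ ranks $i$
above $j$ and none ranks $j$ above $i$. A matching is \textbf{M-stable} if no
student prefers to her assignment a school that has a vacant seat or that
admits a student over whom she has priority. We use the following result.

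\begin{remark}
(Kitahara and Okumura (2023, Lemma 1 and Corollary 1)) At each school, the
relation ``has priority over'' is a strict partial order. If each of these
partial orders is extended to a linear order, then the outcome of the
student-proposing DA algorithm is M-stable.
\end{remark}

A \textbf{mechanism} $\varphi$ assigns to each profile a lottery over
matchings. Let $\varphi _{i}(P)\in \mathbb{R}^{S}$ be the vector of the
probabilities with which $i$ receives each school, and let $\varphi _{i}(P)(U)$
be its sum over $U\subseteq S$. We write $e_{s}$ for the unit vector of $s$.
For $\varepsilon \geq 0$, a mechanism $\varphi$

\begin{description}
\item is $\varepsilon$\textbf{-strategy-proof} if $\varphi _{i}(P)(U)\geq
\varphi _{i}(P_{i}^{\prime },P_{-i})(U)-\varepsilon$ for all $i$, $P$,
$P_{i}^{\prime }$ and all upper sets $U$ of $P_{i}$,

\item $\varepsilon$\textbf{-dominates} a mechanism $\psi$ if $\varphi
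_{i}(P)(U)\geq \psi _{i}(P)(U)-\varepsilon$ for all $i$, $P$ and all upper sets
$U$ of $P_{i}$, and $\varphi _{i}(P)(U)>\psi _{i}(P)(U)$ for some of them.
\end{description}

When $\varepsilon =0$, we say \textbf{strategy-proof} and \textbf{dominates}.
The \textbf{gain} of $i$ at $P$ over $\psi$ is the maximum of $\varphi
_{i}(P)(U)-\psi _{i}(P)(U)$ over the upper sets $U$ of $P_{i}$. A mechanism is
\textbf{ex post efficient} (\textbf{ex post M-stable}) if it only selects
Pareto efficient (M-stable) matchings. It is \textbf{anonymous}
(\textbf{neutral}) if renaming the students (schools) renames the assignment
probabilities accordingly.

Our benchmark is \textbf{lottery DA}. An order $\sigma$ of the students is
drawn uniformly at random. Each school builds a linear order from the top: it
repeatedly takes the earliest student in $\sigma$ among the remaining students
over whom no remaining student has priority. Then, the DA algorithm is run.
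This mechanism is ex post M-stable by Remark 1, and it is strategy-proof by
Dubins and Freedman (1981) and Roth (1982).

In the \textbf{serial dictatorship} for $\sigma$, the students take their best
vacant seats in the order $\sigma$. The outcome is Pareto efficient.
\textbf{RSD} is the serial dictatorship for a uniformly random order. Suppose
that nobody has priority over anybody, as when each school has two opposite
priority orders. Then, lottery DA is RSD. More generally, we call
$I_{0}\subseteq I$ a \textbf{lottery group} if

\begin{description}
\item[(i)] no member of $I_{0}$ has priority over anyone at any school, and at
each school the same students have priority over every member of $I_{0}$, and

\item[(ii)] there is a map $\nu :I\setminus I_{0}\rightarrow S$ with $|\nu
^{-1}(s)|\leq q_{s}$ for all $s$, such that each $k\notin I_{0}$ has priority
over the members of $I_{0}$ at $\nu (k)$.
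\end{description}

For example, the students who have neither a sibling nor a walk zone priority
anywhere satisfy (i). We fix $\nu$, call $r_{s}=q_{s}-|\nu ^{-1}(s)|$ the
\textbf{residual capacity} of $s$, and write $r(A)=\sum_{s\in A}r_{s}$. If
nobody has priority over anybody, then $I$ itself is a lottery group and $r=q$.

\begin{lemma}
Suppose that each $k\notin I_{0}$ ranks $\nu (k)$ first. Then, for each
$\sigma$, DA assigns each $k\notin I_{0}$ to $\nu (k)$, and it assigns $I_{0}$
by the serial dictatorship for $\sigma$ with capacities $r$.
\end{lemma}

\textbf{Proof.} As long as no student outside $I_{0}$ has been rejected, the
applicants to $s$ are members of $\nu ^{-1}(s)$, who fit in $s$, and members of
$I_{0}$, who are ranked below them. Hence no student outside $I_{0}$ is ever
rejected. By (i), all members of $I_{0}$ become eligible at the same step of
the construction of a school's order. Thus, every school ranks them as $\sigma$
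does, and DA with a common order is the serial dictatorship. \textbf{Q.E.D.}

\section{Tree trades}

In this section, we develop the construction used in both theorems.

Let $v$ be a real function on the subsets of $S$ with $v(\emptyset )=0$. For a
ranking $P_{i}:s_{1}\,s_{2}\ldots s_{m}$, we define $x[v,P_{i}]\in
\mathbb{R}^{S}$ by
\begin{equation*}
x[v,P_{i}](s_{k})=v(\{s_{1},\ldots ,s_{k}\})-v(\{s_{1},\ldots ,s_{k-1}\}).
\end{equation*}
The function $v$ is \textbf{submodular} if, for all $A\subseteq S$ and all
distinct $b,c\notin A$,
\begin{equation*}
\Delta v(A;b,c)=v(A\cup \{b\})+v(A\cup \{c\})-v(A\cup \{b,c\})-v(A)\geq 0.
\end{equation*}

\begin{lemma}
Fix $i$ and $P_{-i}$. If $\varphi _{i}(P_{i},P_{-i})=x[v,P_{i}]$ for all
$P_{i}$ and $v$ is submodular, then $i$ cannot gain by misreporting against
$P_{-i}$.
\end{lemma}

\textbf{Proof.} Let $U$ be an upper set of the true ranking. Reporting
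truthfully gives $U$ probability $v(U)$. For another report, let $A_{s}$ be the
set of schools ranked above $s$. By submodularity, the probability of $s\in U$
is at most $v((A_{s}\cap U)\cup \{s\})-v(A_{s}\cap U)$. These bounds sum to
$v(U)$. \textbf{Q.E.D.}\newline

In a serial dictatorship, the \textbf{menu} of $i$ is the set of schools with a
vacant seat at her turn. It does not depend on her report. If she chooses from
a random menu $X$, then her lottery is $x[v_{X},P_{i}]$, where $v_{X}(U)=\Pr
[X\cap U\neq \emptyset ]$. Moreover,
\begin{equation}
\Delta v_{X}(A;b,c)=\Pr [X\cap A=\emptyset \text{ and }b,c\in X].  \label{menu}
\end{equation}

Now, fix $T\subseteq S$ with $|T|\geq 2$ and let $W=S\setminus T$. The
\textbf{label} of a ranking is its best school in $T$, and its \textbf{pointer}
is its second best school in $T$. For $a\in T$, let $h_{a}(U)=1$ if $U\cap
T=\{a\}$ and $h_{a}(U)=0$ otherwise. Then,
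\begin{equation}
x[h_{a},P_{i}]=
\begin{cases}
e_{a}-e_{b} & \text{if }P_{i}\text{ has label }a\text{ and pointer }b, \\
0 & \text{if }P_{i}\text{ has another label.}
\end{cases}
\label{column}
\end{equation}
Thus, adding a positive multiple of $h_{a}$ moves probability from the pointer
of a student with label $a$ to her label, which makes her better off.

\begin{lemma}
Let $X$ be a random menu and $w_{a}\geq 0$ for $a\in T$. Suppose that, for all
distinct $a,b,c\in T$,
\begin{equation*}
\Pr [X\cap (W\cup \{a\})=\emptyset \text{ and }b,c\in X]\geq w_{a}.
\end{equation*}
Then, $v_{X}+\sum_{a\in T}w_{a}h_{a}$ is submodular.
\end{lemma}

\textbf{Proof.} If $b\in W$ or $c\in W$, then $\Delta h_{a}(A;b,c)=0$. Let
$b,c\in T$. Then, $\Delta h_{a}(A;b,c)$ is nonnegative if $A\cap T=\emptyset$,
equals $-1$ if $A\cap T=\{a\}$, and equals $0$ otherwise. Therefore, only the
case $A\cap T=\{a\}$ needs attention. In that case, $A\subseteq W\cup \{a\}$,
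and (\ref{menu}) gives $\Delta v_{X}(A;b,c)\geq w_{a}$. \textbf{Q.E.D.}\newline

It remains to choose the amounts so that the market clears. Let $\pi
:T\rightarrow T$ satisfy $\pi (a)\neq a$ for all $a$. We say that $\pi$
\textbf{leads to} $a$ if, starting from any school in $T$ and applying $\pi$
repeatedly, we reach $a$. Let $Z(\pi )$ be the set of schools to which $\pi$
leads.

\begin{lemma}
Whether $a\in Z(\pi )$ does not depend on $\pi (a)$. Moreover, $Z(\pi )$ is
either empty or a single cycle of $\pi$, and hence $\sum_{a\in Z(\pi
)}(e_{a}-e_{\pi (a)})=0$.
\end{lemma}

\textbf{Proof.} A path does not use $\pi (a)$ before it first reaches $a$,
which proves the first statement. Let $a\in Z(\pi )$. Since $a$ is reached from
$\pi (a)$, it lies on a cycle. Every school on this cycle is reached from $a$
and thus belongs to $Z(\pi )$. Conversely, every member of $Z(\pi )$ is reached
from $a$ and thus lies on the cycle. \textbf{Q.E.D.}\newline

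In a \textbf{tree trade}, there is one trader for each label $a\in T$, and $\pi
(a)$ is her pointer. The traders with labels in $Z(\pi )$ receive a common
positive multiple of $e_{a}-e_{\pi (a)}$. By Lemma 4, the changes sum to zero,
and whether a trader trades does not depend on her own pointer.

\subsubsection*{Example 1}

Let $T=\{a,b,c\}$, and suppose that the traders with labels $b$ and $c$ both
point to $a$. If the trader with label $a$ points to $b$, then $Z(\pi
)=\{a,b\}$ and she trades with the trader with label $b$. If she points to $c$,
then $Z(\pi )=\{a,c\}$ and she trades with the trader with label $c$. She
obtains the same amount of $a$ in both cases. On the other hand, if the other
two traders point to each other, then she does not trade, whatever her pointer
is.

\section{Exact improvements}

In this section, we consider markets in which the other students can fill $W$
and any one school of $T$ without the traders. Then, a tree trade is always
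feasible.

\begin{theorem}
Let $I_{0}$ be a lottery group. Suppose that there is $T\subseteq S$ such that
$|T|\geq 2$, $r_{a}\geq 1$ for all $a\in T$, and
\begin{equation}
|I_{0}|-|T|\geq \max \left\{ r(T),\ r(S\setminus T)+\max_{a\in T}r_{a}\right\} .
\label{count}
\end{equation}
Then, lottery DA is dominated by a strategy-proof and ex post M-stable
mechanism that treats the members of $I_{0}$ symmetrically and gives every
school the same expected enrollment at every profile. If nobody has priority
over anybody, then this mechanism is also ex post efficient.
\end{theorem}

The proof is given in Appendix A.1. The following example shows how a trade is
implemented.

\subsubsection*{Example 2}

There are six students, no priorities, and three schools $w,a,b$ with two seats
each. Let $T=\{a,b\}$. Students $1$, $k_{a}$ and $k_{a}^{\prime }$ report
$w\,a\,b$, and students $2$, $k_{b}$ and $k_{b}^{\prime }$ report $w\,b\,a$.
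The traders are $1$ and $2$. Consider the following two orders and their
outcomes:
\begin{equation*}
\begin{array}{cccccc}
k_{b} & k_{b}^{\prime } & k_{a}^{\prime } & k_{a} & 1 & 2 \\
w & w & a & a & b & b
\end{array}
\qquad \qquad
\begin{array}{cccccc}
k_{a} & k_{b}^{\prime } & k_{a}^{\prime } & k_{b} & 1 & 2 \\
w & w & a & b & a & b
\end{array}
\end{equation*}
Shifting probability from the first order to the second moves student $1$ from
$b$ to $a$, student $k_{a}$ from $a$ to $w$, and student $k_{b}$ from $w$ to
$b$. The symmetric shift moves student $2$ from $a$ to $b$ and reverses the
effects on $k_{a}$ and $k_{b}$. Hence only the traders are affected, and both
are better off.\newline

Without priorities, (\ref{count}) holds whenever there are as many seats as
students, two schools have at least two seats each, and at least two seats lie
elsewhere; we take these two schools as $T$. Larger sets $T$ allow for spare
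seats.

\begin{corollary}
Suppose that there are $m\geq 2$ schools with $q$ seats each and $n\geq
(m+2)(q+1)/2$ students. Then, RSD is dominated by an anonymous, ex post
efficient and strategy-proof mechanism with the same expected enrollments.
\end{corollary}

\textbf{Proof.} Let $|T|=K=\min \{m,\lfloor n/(q+1)\rfloor \}$. Then, $K\geq 2$
and $n-K\geq Kq$. It remains to show $n-K\geq (m-K+1)q$. This is immediate if
$K=m$. Otherwise, $K\geq n/(q+1)-1$, and
\begin{equation*}
n+K(q-1)\geq \frac{2qn}{q+1}-(q-1)\geq (m+1)q,
\end{equation*}
which is the required inequality. \textbf{Q.E.D.}

\section{Balanced markets}

In this section, there are $n$ students and $n$ schools with one seat each.
Then, (\ref{count}) fails for every $T$, by at least one student. Nevertheless,
we have the following result, which is the main result of this study.

\begin{theorem}
There is $\gamma >0$ such that, for all sufficiently large $n$, there are
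anonymous and neutral mechanisms $\varphi$ and $\varphi ^{\prime }$ with the
following properties.

\begin{description}
\item[(a)] $\varphi$ dominates RSD, is ex post efficient, and is $e^{-\gamma
n}$-strategy-proof.

\item[(b)] $\varphi ^{\prime }$ is strategy-proof and $e^{-\gamma n}$-dominates
RSD. At every profile, it selects a Pareto efficient matching with probability
at least $1-e^{-\gamma n}$.

\item[(c)] There is a profile at which, under each of the two mechanisms, the
gain of every student over RSD is at least $\gamma$.
\end{description}
\end{theorem}

The proof is given in Appendix A.2. Here, we define the trade on which both
mechanisms are based.

Let $K=\lfloor n/5\rfloor$. A \textbf{frame} consists of a set $T$ of $K$
schools, a cyclic order on $T$, and a linear order on $W=S\setminus T$. Let
$a^{+}$ denote the successor of $a\in T$. The \textbf{standard} ranking with
label $a$ lists $W$ in the given order and then $a,a^{+},a^{++},\ldots$ around
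the cycle. All other rankings are \textbf{nonstandard}, and we apply these
words also to the students who report them. \textbf{Class} $a$ is the set of
students with label $a$. A profile is \textbf{regular} for the frame if every
class has five or six members, at most one of whom is nonstandard.

Suppose that $P$ is regular. If any one student is removed, the rankings
reported by at least two of the others are exactly the $K$ standard rankings.
These determine the frame, because $W$ is their longest common initial segment.
Thus, $P_{-i}$ alone determines the frame, for every $i$.

For a regular profile $P$, let $n_{a}$ be the size of class $a$, and let $B(P)$
be the set of labels whose class has a nonstandard member. The
\textbf{representatives} of class $a$ are its nonstandard member if $a\in
B(P)$, and all of its members otherwise. Let $\rho _{a}\in \{1,n_{a}\}$ be
their number and $\pi _{P}(a)$ their common pointer. For a constant $\lambda
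\in (0,1)$ fixed in the proof, let
\begin{equation*}
t(P)=\lambda \prod_{c\in B(P)}\frac{1}{n_{c}}\leq \lambda \,5^{-|B(P)|}.
\end{equation*}
If $i$ is a representative of a class $a\in Z(\pi _{P})$, then we let
\begin{equation*}
D_{i}(P)=\frac{t(P)}{\rho _{a}}\left( e_{a}-e_{\pi _{P}(a)}\right) .
\end{equation*}
In all other cases, including all profiles that are regular for no frame, we
let $D_{i}(P)=0$. By Lemma 4, $\sum_{i}D_{i}(P)=0$.

The factor $1/n_{c}$ is the key to the construction. When a standard student
switches to a nonstandard ranking with the same label, the total trade of her
class falls by that factor, but she now receives all of it. Hence her own
amount does not change, while the other amounts shrink. If $|B(P)|$ is at most
a small fraction of $n$, we show that $D(P)$ can be added to RSD by rearranging
the order of the students. Otherwise, $D(P)$ is exponentially small. The
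mechanism $\varphi$ omits the trade at those profiles. The mechanism $\varphi
^{\prime }$ keeps it and makes room for it with an exponentially small amount
of noise.

\section{Other applications and the remaining question}

First, Theorem 2 carries over to markets with priorities, and M-stability then
holds exactly.

\begin{corollary}
Let $I_{0}$ be a lottery group with $r_{s}\leq 1$ for all $s$ and
$r(S)=|I_{0}|=n$. For all sufficiently large $n$, some strategy-proof and ex
post M-stable mechanism $e^{-\gamma n}$-dominates lottery DA and, at some
profile, gives every member of $I_{0}$ a gain of at least $\gamma$.
\end{corollary}

\textbf{Proof.} If each $k\notin I_{0}$ ranks $\nu (k)$ first, assign her
there, and apply $\varphi ^{\prime }$ to the rankings of $I_{0}$ over the
residual seats. Otherwise, use lottery DA. By Lemma 1, the lotteries of the
students outside $I_{0}$ are unchanged, and the statements on incentives and
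welfare follow from Theorem 2. Every matching of $I_{0}$ to the residual seats
is M-stable, because all seats are filled, the students outside $I_{0}$ have
their first choices, and no member of $I_{0}$ has priority over anyone.
\textbf{Q.E.D.}\newline

Second, Theorem 2 limits the form of any impossibility result for balanced
markets. Suppose that, for every strategy-proof mechanism, the largest gain
over RSD is at most $C_{n}$ times the largest loss. Then, $C_{n}\geq \gamma
e^{\gamma n}$ for all large $n$. In particular, no such inequality holds with a
polynomial factor.

Finally, we explain why our construction is not exact.

\begin{remark}
In a balanced market with unit capacities, let $U$ be an upper set of $P_{i}$.
If every school outside $U$ is the first choice of some other student, then $i$
receives a school in $U$ in every serial dictatorship.
\end{remark}

To see this, suppose that no school in $U$ is vacant at the turn of $i$. Each
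vacant school is then the first choice of a different student who has not moved
yet. Together with $i$, there are more remaining students than vacant schools,
which is impossible.

Now, suppose that $i$ has label $a$, that $W\cup \{a\}$ is an upper set of her
ranking, and that each of the other $K-1$ classes has a member who ranks her
label first. By Remark 2, RSD already gives $W\cup \{a\}$ probability one, and
yet $D_{i}$ may add up to $5^{-K}$ to it. Whether some other construction
avoids such profiles altogether, or whether RSD is exactly undominated for
every $n$, remains open.

\section*{References}

\begin{description}
\item Abdulkadiro\u{g}lu, A., Pathak, P.A., Roth, A.E. 2009. Strategy-proofness
versus efficiency in matching with indifferences: Redesigning the NYC high
school match. American Economic Review 99, 1954--1978.

\item Alva, S., Manjunath, V. 2019. Strategy-proof Pareto-improvement. Journal
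of Economic Theory 181, 121--142.

\item Anantharam, V., Tsoucas, P. 1989. A proof of the Markov chain tree
theorem. Statistics and Probability Letters 8, 189--192.

\item Aziz, H., Bir\'{o}, P., Cs\'{a}ji, G., Demeulemeester, T. 2026. Smart
lotteries in school choice: Ex-ante Pareto-improvement with ex-post stability.
arXiv:2602.10679.

\item Basteck, C., Ehlers, L. 2025. On (constrained) efficiency of
strategy-proof random assignment. Econometrica 93(2), 569--595.

\item Ben Zaquen, M., Holzman, R. 2026. The domain of RSD characterization by
efficiency, symmetry, and strategy-proofness. arXiv:2602.01224.

\item Bogomolnaia, A., Moulin, H. 2001. A new solution to the random assignment
problem. Journal of Economic Theory 100, 295--328.

\item Cs\'{a}ji, G., Pej\'{o}, B. 2026. Improving random serial dictatorship
through correlated lotteries. arXiv:2612.20677.

\item Dubey, P., Sahi, S., Shubik, M. 2018. Graphical exchange mechanisms.
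Games and Economic Behavior 108, 452--465.

\item Dubins, L.E., Freedman, D.A. 1981. Machiavelli and the Gale--Shapley
algorithm. American Mathematical Monthly 88, 485--494.

\item Erdil, A. 2014. Strategy-proof stochastic assignment. Journal of Economic
Theory 151, 146--162.

\item Erdil, A., Ergin, H. 2008. What's the matter with tie-breaking? Improving
efficiency in school choice. American Economic Review 98(3), 669--689.

\item Kesten, O. 2010. School choice with consent. Quarterly Journal of
Economics 125(3), 1297--1348.

\item Kesten, O., Kurino, M. 2019. Strategy-proof improvements upon deferred
acceptance: A maximal domain for possibility. Games and Economic Behavior 117,
120--143.

\item Kitahara, M., Okumura, Y. 2023. School choice with multiple priorities.
arXiv preprint.

\item Roth, A.E. 1982. The economics of matching: Stability and incentives.
Mathematics of Operations Research 7, 617--628.

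\item Shapley, L.S. 1971. Cores of convex games. International Journal of Game
Theory 1, 11--26.

\item Zhou, L. 1990. On a conjecture by Gale about one-sided matching problems.
Journal of Economic Theory 52, 123--135.
\end{description}

\newpage

\section*{Appendices}

\subsection*{A.1. Proof of Theorem 1}

Choose $|T|$ members of $I_{0}$ as traders and call the other members helpers.
We fix the rankings of all non-traders as follows. Each $k\notin I_{0}$ ranks
$\nu (k)$ first. All helpers rank $W$ above $T$ and order $W$ in the same way,
and at least $r_{a}$ helpers have label $a$ for each $a\in T$. This is possible
by (\ref{count}). Let $k_{a}$ be one helper with label $a$, and let
$\varepsilon =1/(|T|\cdot |I_{0}|!)$.

The new mechanism agrees with lottery DA unless all non-traders report these
rankings and the traders have distinct labels. Consider such a profile. By
Lemma 1, lottery DA is RSD among $I_{0}$ with capacities $r$. Let $\pi (a)$ be
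the pointer of the trader with label $a$.

First, we implement the trade. Let $a\in Z(\pi )$ and $b=\pi (a)$, and let $i$
be the trader with label $a$. Choose an order $\sigma _{a}$ of $I_{0}$ that
begins with $r(W)$ helpers, continues with $r_{a}$ helpers with label $a$ of
whom the last is $k_{a}$, and then has $i$. We place $k_{b}$ first if $r(W)>0$
and last if $r(W)=0$. Such an order exists by (\ref{count}). Let $\sigma
_{a}^{\prime }$ be obtained by exchanging $k_{a}$ and $k_{b}$.

If $r(W)>0$, let $u$ be the unit vector of the helpers' best school with a
residual seat. If $r(W)=0$, let $u=0$; in this case, $|I_{0}|>r(S)$ and the
last student is unassigned. Under $\sigma _{a}$, the students $k_{b}$, $k_{a}$
and $i$ receive $u$, $e_{a}$ and $e_{b}$, respectively. Under $\sigma
_{a}^{\prime }$, they receive $e_{b}$, $u$ and $e_{a}$. The seats left after
the turn of $i$ are the same under both orders, and nobody else is affected.

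For each $a\in Z(\pi )$, we shift probability $\varepsilon$ from $\sigma _{a}$
to $\sigma _{a}^{\prime }$. This is feasible because each order has probability
$|T|\varepsilon$. For $c\in Z(\pi )$, the lottery of $k_{c}$ changes by
$\varepsilon (u-e_{c})+\varepsilon (e_{c}-u)=0$. The lottery of the trader with
label $a\in Z(\pi )$ changes by $\varepsilon (e_{a}-e_{\pi (a)})$, and all
other lotteries are unchanged. Since $Z(\pi )\neq \emptyset$ for some reports,
the new mechanism dominates lottery DA. By Lemma 4, the expected enrollments
are unchanged. Every selected matching is the DA outcome for some draw of the
lottery. It is therefore M-stable, and it is Pareto efficient if nobody has
priority over anybody.

Second, we show strategy-proofness. A non-trader has the same lottery as under
lottery DA at every profile. The same holds for a trader $i$, whatever she
reports, unless the non-traders report the fixed rankings, the other traders
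have distinct labels, and their pointers lead to the missing label $a$. In that
case, Lemma 4 and (\ref{column}) show that her lottery is $x[v_{X}+\varepsilon
h_{a},P_{i}]$, where $X$ is her menu in RSD among $I_{0}$. If she follows
$r(W)$ helpers and then $r_{a}$ helpers with label $a$, her menu is $T\setminus
\{a\}$. Hence $\Pr [X=T\setminus \{a\}]\geq \varepsilon$, and Lemmas 2 and 3
apply.

Finally, lottery DA treats the members of $I_{0}$ symmetrically by (i).
Averaging the new mechanism over all permutations of $I_{0}$ makes it symmetric
and preserves all of the properties above. \textbf{Q.E.D.}

\subsection*{A.2. Proof of Theorem 2}

We use the constants
\begin{equation*}
\eta =10^{-3},\qquad \beta =\frac{\eta }{20},\qquad \kappa =\frac{\eta ^{2}}{80}\cdot 6^{-18},\qquad \lambda =\frac{\kappa }{3}.
\end{equation*}
Throughout, $n$ is sufficiently large. Note that $4n/5\leq |W|<4n/5+1$. First,
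we prove three Claims.

Fix $i$ and $P_{-i}$, and suppose that some report of $i$ makes the profile
regular. As noted in Section 6, the frame is then determined by $P_{-i}$. For
$a\in T$, let $P^{a}$ be the profile in which $i$ reports the standard ranking
with label $a$. We call $a$ \textbf{admissible} if $P^{a}$ is regular, $a\notin
B(P^{a})$ and $a\in Z(\pi _{P^{a}})$. Let $w_{a}=t(P^{a})/n_{a}$ if $a$ is
admissible, where $n_{a}$ is the size of class $a$ at $P^{a}$, and let
$w_{a}=0$ otherwise.

\begin{claim}
For every ranking $P_{i}$, we have $D_{i}(P_{i},P_{-i})=x[\sum_{a\in
T}w_{a}h_{a},P_{i}]$.
\end{claim}

\textbf{Proof.} Let $P_{i}$ have label $a$ and pointer $b$, and let
$P=(P_{i},P_{-i})$. By (\ref{column}), the right-hand side is
$w_{a}(e_{a}-e_{b})$. If another member of class $a$ is nonstandard, then
either $P$ is not regular or $i$ is not a representative, and both sides are
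zero.

Suppose that no other member of class $a$ is nonstandard. Then, $P$ is regular
if and only if $P^{a}$ is. In that case, $i$ is a representative, $\pi
_{P}(a)=b$, and $\pi _{P}$ agrees with $\pi _{P^{a}}$ except possibly at $a$.
By Lemma 4, $a\in Z(\pi _{P})$ if and only if $a$ is admissible. It remains to
compare the amounts. If $P_{i}$ is standard, then $t(P)=t(P^{a})$ and $\rho
_{a}=n_{a}$. If it is nonstandard, then $t(P)=t(P^{a})/n_{a}$ and $\rho
_{a}=1$. Thus, $t(P)/\rho _{a}=t(P^{a})/n_{a}$ in both cases.
\textbf{Q.E.D.}\newline

Next, let $P$ be regular, let $i$ be a representative of class $a$, and let
$b,c\in T\setminus \{a\}$, where $b=c$ is allowed. Let $k\neq i$ be a standard
member of class $a$, and let $k^{\prime }$ be a standard member of class $b$.
We define $E$ as the set of orders whose serial dictatorship satisfies the
following conditions.

\begin{description}
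\item[(E1)] The first $\lfloor n/10\rfloor$ students are standard, and
$k^{\prime }$ is one of them.

\item[(E2)] Student $k$ precedes $i$, and all schools in $W$ are taken before
the turn of $k$.

\item[(E3)] Every student other than $k$ who precedes $i$ takes a school that
she prefers to each of $a$, $b$ and $c$.
\end{description}

On $E$, student $k$ takes $a$. Hence the menu of $i$ is disjoint from $W\cup
\{a\}$ and contains $b$ and $c$.

\begin{claim}
If $|B(P)|\leq \beta n$, then a uniformly random order lies in $E$ with
probability at least $\kappa \,2^{-|B(P)|}$.
\end{claim}

\textbf{Proof.} We generate the order by independent arrival times that are
uniform on $[0,1]$. Let $\Lambda =[4/5-\eta ,4/5+2\eta ]$. Call a school in $T$
\textit{blocked} if it lies in $B(P)\cup \{a,b,c\}$. Call a student
\textit{special} if her label is blocked, and \textit{ordinary} otherwise. All
ordinary students are standard. There are at most $6(\beta n+3)\leq \eta n/2$
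special students.

First, we impose two conditions on the special students.

\begin{description}
\item[(F1)] Student $k^{\prime }$ arrives before time $1/20$. Students $k$ and
$i$ arrive in $[4/5+\eta ,4/5+2\eta ]$, in this order. All other members of
classes $a$, $b$ and $c$ arrive after $\Lambda$.

\item[(F2)] In every other blocked class, the nonstandard member arrives in
$[1/5,3/4]$ and the standard members arrive outside $\Lambda$.
\end{description}

Since $1/5-2\eta >1/6$, (F1) has probability at least $(1/20)(\eta
^{2}/2)6^{-18}=2\kappa$. Each class in (F2) contributes a factor of at least
$0.55(1-3\eta )^{5}>1/2$. Thus, (F1) and (F2) hold with probability at least
$2\kappa \,2^{-|B(P)|}$.

Second, we impose two conditions on the ordinary students. For $s\in
\{a,b,c\}$, let $s_{1},s_{2},\ldots$ be the unblocked schools of $T$ in the
order in which they are met going backward around the cycle from $s$.

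\begin{description}
\item[(G1)] For each $y\in \{1/20,\,1/5,\,4/5-\eta ,\,4/5+\eta \}$, the number
of ordinary students who arrive before $y$ is within $\eta n/4$ of its mean.

\item[(G2)] For each $s\in \{a,b,c\}$ and each $\ell \geq 1$, at most $\ell$
members of classes $s_{1},\ldots ,s_{\ell }$ arrive in $\Lambda$.
\end{description}

By Chebyshev's inequality, (G1) fails with probability tending to zero. Since
$\ell$ classes have at most $6\ell$ members, (G2) fails with probability at
most
\begin{equation*}
3\sum_{\ell \geq 1}\binom{6\ell }{\ell +1}(3\eta )^{\ell +1}\leq 3\sum_{\ell \geq 1}(18e\eta )^{\ell +1}<0.01.
\end{equation*}
Thus, (G1) and (G2) hold with probability at least $1/2$, independently of (F1)
and (F2). It remains to show that the four conditions imply (E1)--(E3).

By (G1), for each of the four values of $y$, at least $yn-3\eta n/4$ ordinary
students and at most $yn+3\eta n/4$ students in total arrive before $y$. Hence
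the first $\lfloor n/10\rfloor$ students include $k^{\prime }$ and arrive
before $1/5$. No nonstandard student arrives that early, and we have (E1).
Moreover, fewer than $|W|$ students arrive before $\Lambda$, and at least $|W|$
ordinary students arrive before $4/5+\eta$. A standard student takes a school
in $W$ whenever one is vacant. Therefore, $W$ is not exhausted before $\Lambda$
and is exhausted by time $4/5+\eta$, which gives (E2).

Finally, we show (E3). A standard student who arrives before $\Lambda$ takes a
school in $W$. The nonstandard students who arrive before $\Lambda$ have
distinct labels outside $\{a,b,c\}$. By induction on their arrival times, each
of them finds her label vacant and takes either it or a better school in $W$.
Thus, (E3) holds for everyone who arrives before $\Lambda$. Apart from $k$, the
students who arrive in $\Lambda$ before $i$ are ordinary.

Suppose that one of them violates (E3), and consider the first such student
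$j$. Let $s$ be the first of $a,b,c$ in her ranking. At her turn, all schools
from her label up to, but not including, $s$ are taken. If $k$ has already
moved, she has taken $a$. Hence every unblocked school in $T$ that is taken at
this point was taken by an ordinary student who arrived in $\Lambda$.

Let $\ell$ be the largest index such that $s_{1},\ldots ,s_{\ell }$ are all
taken at the turn of $j$. The label of $j$ is among these schools. An ordinary
student whose label is not among them prefers $s_{\ell +1}$, which is still
vacant, to each of them. Therefore, $s_{1},\ldots ,s_{\ell }$ were taken by
members of classes $s_{1},\ldots ,s_{\ell }$. Together with $j$, these are
$\ell +1$ such students who arrive in $\Lambda$, contradicting (G2).
\textbf{Q.E.D.}

\begin{claim}
If $P$ is regular and $|B(P)|\leq \beta n$, then there is a lottery over Pareto
efficient matchings that gives each student $i$ the vector
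$\mathrm{RSD}_{i}(P)+D_{i}(P)$.
\end{claim}

\textbf{Proof.} Write $\pi =\pi _{P}$, $Z=Z(\pi )$ and $t=t(P)$. We may assume
$Z\neq \emptyset$. For each $a\in Z$, choose a representative $i_{a}$ of class
$a$ uniformly at random, and choose a standard member $k_{a}\neq i_{a}$ of the
class. We condition on these choices. Let $E_{a}$ be the set $E$ defined with
$i=i_{a}$, $b=c=\pi (a)$, $k=k_{a}$ and $k^{\prime }=k_{\pi (a)}$. By Claim 2,
\begin{equation*}
\Pr [E_{a}]\geq \kappa \,2^{-|B(P)|}\geq 3t.
\end{equation*}

Since $Z$ is a cycle, we can split it into three sets $Z_{1},Z_{2},Z_{3}$,
possibly empty, such that within each set the pairs $\{a,\pi (a)\}$ are
disjoint. Draw one of the three sets and an order $\sigma$, uniformly and
independently. For each $a$ in the drawn set with $\sigma \in E_{a}$,
\textit{select} $a$ independently with probability $3t/\Pr [E_{a}]$. Then, each
$a\in Z$ is selected with overall probability $t$. Let $\sigma ^{\prime }$ be
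obtained from $\sigma$ by exchanging $k_{a}$ and $k_{\pi (a)}$ for every
selected $a$. The students involved for different selected labels are distinct.
We run the serial dictatorship for $\sigma ^{\prime }$, whose outcome is Pareto
efficient.

First, we compare this outcome with that for $\sigma$. All positions below
refer to $\sigma$. Let $a$ be selected and $b=\pi (a)$. Under $\sigma$, student
$k_{a}$ takes $a$ and student $i_{a}$ takes $b$. We say that the pair $\{a,b\}$
is \textit{open} at the positions after that of $k_{a}$, up to and including
that of $i_{a}$. We show by induction on the position that the same school is
taken under $\sigma ^{\prime }$ as under $\sigma$, except that, for each
selected $a$, school $b$ is taken at the position of $k_{a}$ and school $a$ at
the position of $i_{a}$.

If this holds at all earlier positions, then the vacant schools under $\sigma
^{\prime }$ are those under $\sigma$, with $b$ replaced by $a$ for every open
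pair. There are four cases.

\begin{enumerate}
\item At the position of $k_{b}$, student $k_{a}$ now moves. Both are standard
and this position is among the first $\lfloor n/10\rfloor$. Hence the same
school in $W$ is taken.

\item At the position of $k_{a}$, student $k_{b}$ now moves. All of $W$ is
taken. Her label $b$ is vacant under $\sigma$ and belongs to no open pair.
Hence she takes $b$.

\item At the position of $i_{a}$, all of $W$ is taken and $\{a,b\}$ is open.
Hence she takes her label $a$.

\item At any other position, the same student moves under both orders. By (E3),
she prefers the school that she takes under $\sigma$ to both schools of every
open pair. Hence she takes it again.
\end{enumerate}

Second, we compute the change in the probabilities. Selecting $a$ moves $i_{a}$
from $b$ to $a$, moves $k_{a}$ from $a$ to $u$, and moves $k_{b}$ from $u$ to
$b$, where $u$ is the school that $k_{b}$ takes under $\sigma$. The set $E_{a}$
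is invariant under permutations of the first $\lfloor n/10\rfloor$ positions,
because the students there always take the first $\lfloor n/10\rfloor$ schools
of $W$. Thus, given that $a$ is selected, $u$ is uniform on these schools. Let
$\bar{u}$ denote this distribution, which does not depend on $a$.

For $c\in Z$, student $k_{c}$ is affected when $c$ is selected and when its
predecessor on the cycle $Z$ is selected. Her lottery therefore changes by
$t(\bar{u}-e_{c})+t(e_{c}-\bar{u})=0$. The lottery of $i_{a}$ changes by
$t(e_{a}-e_{\pi (a)})$, and nobody else is affected. Averaging over the choice
of the $i_{a}$ gives $D(P)$. \textbf{Q.E.D.}\newline

Now, we prove Theorem 2. Let $\delta =n^{3}5^{-\beta n}<1$.

\textit{The mechanism} $\varphi$. At regular profiles with $|B(P)|\leq \beta
n$, it uses the lottery of Claim 3. At all other profiles, it is RSD. Then,
$\varphi$ is ex post efficient. Since $D_{i}(P)(U)\geq 0$ for every upper set
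$U$ of $P_{i}$, it is at least as good as RSD for every student at every
profile.

\textit{The mechanism} $\varphi ^{\prime }$. We use an auxiliary mechanism
$\psi$. It draws a student and a pair of schools uniformly at random, gives her
the school that she prefers in the pair, and assigns the other students to the
other schools uniformly at random. Under $\psi$, each student chooses from a
random menu that does not depend on her report; when she is not drawn, her menu
is a single school. Each pair of schools is her menu with probability
$2/(n^{2}(n-1))\geq n^{-3}$. Moreover, she receives each school with
probability at least $(n-2)/n^{2}\geq n^{-3}$, because this is the probability
that she is not drawn, the school is not in the pair, and it is then given to
her. We let
\begin{equation}
\varphi _{i}^{\prime }(P)=(1-\delta )\left( \mathrm{RSD}_{i}(P)+D_{i}(P)\right)
+\delta \,\psi _{i}(P).  \label{mix}
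\end{equation}

First, we show that (\ref{mix}) can be implemented as
\begin{equation}
\varphi ^{\prime }(P)=(1-\delta )\,\varphi (P)+\delta \,\tilde{\psi}(P)
\label{split}
\end{equation}
for some lottery $\tilde{\psi}(P)$ over matchings. If $P$ is not regular or
$|B(P)|\leq \beta n$, we take $\tilde{\psi}(P)=\psi (P)$. Otherwise, every
entry of $D(P)$ is at most $5^{-\beta n}=\delta n^{-3}$ in absolute value. The
rows and columns of $D(P)$ sum to zero. Hence the matrix with rows $\psi
_{i}(P)+(1-\delta )D_{i}(P)/\delta$ is doubly stochastic, and the Birkhoff--von
Neumann theorem provides $\tilde{\psi}(P)$. By (\ref{split}), $\varphi ^{\prime
}$ selects an efficient matching with probability at least $1-\delta$, and
\begin{equation}
\left\vert \varphi _{i}^{\prime }(P)(U)-\varphi _{i}(P)(U)\right\vert \leq
\delta \quad \text{for all }i,\ P\text{ and }U\subseteq S.  \label{close}
\end{equation}

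Second, we show that $\varphi ^{\prime }$ is strategy-proof. Fix $i$ and
$P_{-i}$. Let $X$ be her menu under RSD with probability $1-\delta$ and her
menu under $\psi$ with probability $\delta$. If no report of $i$ makes the
profile regular, then her lottery is $x[v_{X},P_{i}]$, and $v_{X}$ is
submodular by (\ref{menu}). Otherwise, by Claim 1, her lottery is $x[v,P_{i}]$
with
\begin{equation*}
v=v_{X}+\sum_{a\in T}(1-\delta )w_{a}h_{a}.
\end{equation*}
We verify the condition of Lemma 3. Let $a$ be admissible, let $b,c\in
T\setminus \{a\}$ be distinct, and let $j=|B(P^{a})|$. Then, $w_{a}\leq \lambda
5^{-j}$.

\begin{itemize}
\item If $j\leq \beta n$, we apply Claim 2 to $P^{a}$. Under RSD, the menu of
$i$ avoids $W\cup \{a\}$ and contains $b$ and $c$ with probability at least
$\kappa 2^{-j}\geq w_{a}$. Hence $X$ does so with probability at least
$(1-\delta )w_{a}$.

\item If $j>\beta n$, then $\Pr [X=\{b,c\}]\geq \delta n^{-3}=5^{-\beta n}\geq
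w_{a}$.
\end{itemize}

Therefore, $v$ is submodular, and $\varphi ^{\prime }$ is strategy-proof by
Lemma 2. By (\ref{close}), $\varphi$ is $2\delta$-strategy-proof, and $\varphi
^{\prime }$ never falls more than $\delta$ below RSD on any upper set.

Third, we consider the gains. Let $P^{\ast }$ be a regular profile at which all
students are standard. It exists because $5K\leq n\leq 6K$. At $P^{\ast }$, we
have $\pi _{P^{\ast }}(a)=a^{+}$, $Z(\pi _{P^{\ast }})=T$ and $t(P^{\ast
})=\lambda$, and every student is a representative. For a student with label
$a$, the mechanism $\varphi$ raises the probability of the upper set $W\cup
\{a\}$ by $\lambda /n_{a}\geq \lambda /6$. By (\ref{close}), $\varphi ^{\prime
}$ raises it by at least $\lambda /6-\delta$.

Finally, the definitions of RSD, $\psi$, $D$ and $|B(P)|$ do not refer to the
names of the students or schools. Hence both mechanisms are anonymous and
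neutral. Let $\gamma =\min \{\beta ,\lambda /12\}$. For all sufficiently large
$n$, we have $2\delta \leq e^{-\gamma n}$ and $\lambda /6-\delta \geq \gamma$,
which gives (a), (b) and (c). \textbf{Q.E.D.}

\end{document}
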